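\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\au}{\sim_{\mathrm{au}}}

\title[The homotopy Rokhlin property]{Equivariant *-homomorphisms and the homotopy Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

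\begin{document}

\begin{abstract}
We introduce a homotopy version of the Rokhlin property for actions of countable groups on separable C*-algebras. Such actions, and the morphisms between them, are classified by approximate unitary equivalence. For every nontrivial finite group this covers actions without the Rokhlin property, and there are examples for all countable amenable groups. For $\JS$-stable actions of amenable groups, the property is also necessary for the classification of morphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about group actions on operator algebras is whether an action is determined by the classes of its automorphisms modulo the approximately inner ones. For von Neumann algebras there is a very general answer. Ocneanu proved in \cite{Ocneanu} that two centrally free actions of a countable amenable group on a McDuff factor are cocycle conjugate as soon as they differ by approximately inner automorphisms. The factor does not have to be injective.

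For C*-algebras, Izumi showed in \cite{Izumi} that two Rokhlin actions of a finite group on a separable unital C*-algebra are conjugate if they are pointwise approximately unitarily equivalent. Nawata \cite{Nawata-I} treated algebras with $A\subseteq\overline{\mathrm{GL}(\widetilde A)}$, and Gardella and Santiago \cite{GS} obtained the result for all separable C*-algebras from a classification of equivariant *-homomorphisms. The theory has since been extended to compact quantum groups by Barlak, Szab\'o and Voigt \cite{BSV}, and to anomalous actions of finite groups by Gir\'on Pacheco and Szab\'o \cite{GPS}. All of these results assume the Rokhlin property. For general amenable groups there are deep classification theorems on nuclear C*-algebras, such as those of Gabe and Szab\'o \cite{Gabe-Szabo}, Pagliero and Szab\'o \cite{Pagliero-Szabo}, and Nawata \cite{Nawata-III}; see also \cite{strongly-outer}.

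The purpose of this paper is to find the hypothesis on which the theorem of Gardella and Santiago really depends. Rokhlin projections $p_g$ allow one to average a family of unitaries $(w_g)_{g\in G}$ by the formula $\sum_g p_g\otimes w_g$. This average is invariant, multiplicative, and fixes constant families. We ask only for an invariant average which has the last two properties \emph{up to homotopy}, together with two Rokhlin towers of positive elements. The resulting \emph{homotopy Rokhlin property} (Definition \ref{df:hrp}) makes sense for every countable group.

Our main result, Theorem \ref{thm:main}, says that two pointwise approximately unitarily equivalent actions with this property, on an arbitrary separable C*-algebra $A$, are cocycle conjugate after stabilization. No stabilization is needed if $A$ is unital or $A\subseteq\overline{\mathrm{GL}(\widetilde A)}$. For finite groups and a strong form of the property, we get exactly the conclusions of \cite{GS}: conjugacy of the actions and classification of equivariant *-homomorphisms, for all separable C*-algebras. Both forms follow from the Rokhlin property, and both are strictly weaker than it for every nontrivial finite group (Theorem \ref{thm:finite}). Every countable amenable group has an action $\delta$ with the homotopy Rokhlin property on the Razak--Jacelon algebra. Hence $\alpha\otimes\delta$ and $\beta\otimes\delta$ are cocycle conjugate whenever $\alpha$ and $\beta$ are pointwise approximately unitarily equivalent (Theorem \ref{thm:amenable}). This analogue of Ocneanu's theorem requires no simplicity, nuclearity or exactness.

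The new hypothesis is optimal in the following sense. For a $\JS$-stable action of an amenable group on a unital or stable C*-algebra, the homotopy Rokhlin property is \emph{equivalent} to the classification of morphisms, and even to the uniqueness half of it (Corollary \ref{cor:iff}). We have not been able to decide whether this converse holds without $\JS$-stability or amenability. Neither assumption is used in the classification itself.

Several ideas come from elsewhere. Towers of positive elements are those of Rokhlin dimension \cite{HWZ}, and their relation to $C(X)$-algebras is developed in \cite{GHS}. Means on topological spaces go back to Eckmann \cite{Eckmann}, and we use them as one uses the transfer in group cohomology. The strategy of proving existence and uniqueness for morphisms and then intertwining is that of \cite{GS} and \cite{Szabo}.

Section 2 contains the definitions and two lemmas on central sequences. In Section 3 we prove a cohomology vanishing theorem and deduce the classification results. The examples are constructed in Section 4. In Section 5 we prove the converse, and obtain constraints which explain why the model action has to live on an algebra with trivial K-theory.

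\section{Preliminary definitions and results}

Throughout, $G$ is a countable discrete group with identity $e$, and a \emph{$G$-algebra} is a C*-algebra with an action of $G$. Tensor products and crossed products are maximal. The symbols $\M(B)$ and $\widetilde B$ stand for the multiplier algebra and the forced unitization of $B$. We put $B^\infty=\ell^\infty(\N,B)/c_0(\N,B)$ and $IB=C([0,1],B)$. Approximate unitary equivalence of maps into $B$, written $\au$, is defined with unitaries in $\widetilde B$. The compact operators, the universal UHF-algebra, the Jiang--Su algebra and the Razak--Jacelon algebra are denoted by $\K$, $\Q$, $\JS$ and $\W$.

We often use the standard diagonal argument in sequence algebras: countably many norm conditions on contractions can be met exactly, provided that any finitely many of them can be met up to any tolerance (see \cite{Kirchberg}). We also need a theorem of Jiang \cite[Theorem 2]{Jiang}; other proofs are in \cite[Theorem 4.8]{CGSTW} and \cite{Hua}.

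\begin{theorem}\label{thm:Jiang}
For every unital C*-algebra $X$, the natural map from the group of path components of $\U(X\otimes\JS)$ to $\mathrm K_1(X\otimes\JS)$ is bijective.
\end{theorem}

\subsection{Central sequences with coefficients}

For a *-homomorphism $\phi\colon A\to B$ with $A$ separable, set
$$D(\phi)=\big(\M(B)^\infty\cap\phi(A)'\big)\big/\{x\colon x\phi(A)=0\}.$$
This is a unital C*-algebra, with norm $\|[x]\|=\sup_{\|a\|\le1}\|\phi(a)x\|$. Every class has a representative in $B^\infty$, obtained by multiplying with $(\phi(a_n))_n$ for an approximate unit $(a_n)_n$ of $A$.

A \emph{system} is a unital C*-algebra $E$, possibly zero, with automorphisms $\gamma_g$ for $g\in G$. These are not required to form an action. A \emph{morphism} of systems is a unital *-homomorphism that intertwines the automorphisms. Fix a separable $G$-algebra $(A,\alpha)$, and define
$$\F(E)=\F_A(E)=D(\id_A\otimes1\colon A\to A\otimes E).$$
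This is functorial for unital *-homomorphisms, and $F(A)=\F_A(\C)$ is Kirchberg's central sequence algebra. The automorphisms $\alpha_g\otimes\gamma_g$ make $\F(E)$ a system. All induced automorphisms will again be called $\gamma_g$. There are natural morphisms
\begin{equation}\label{eq:natural}
\eta\colon E\to\F(E),\qquad \F_A(E)\otimes\F_{A'}(E')\to\F_{A\otimes A'}(E\otimes E'),
\end{equation}
given by $\eta(x)=[1\otimes x]$ and by termwise tensor products. We usually suppress $\eta$. Taking $A'=\C$ gives morphisms $\F(E)\otimes E'\to\F(E\otimes E')$, and in particular $I\F(E)\to\F(IE)$.

\begin{definition}
A morphism $E\to E'$ is an \emph{admissible extension} if, for some $n\ge1$, the composite $E\to\F(E)\to\cdots\to\F^n(E)$ of the maps $\eta$ factors through it.
\end{definition}

By naturality of $\eta$, composites of admissible extensions are admissible. By \emph{relations over $E$} we mean countably many inequalities $\|p_j(x)\|\le t_j$ in unknown contractions $x_1,x_2,\ldots$, where each $p_j$ is a *-polynomial in the $x_i$ and $\gamma_g(x_i)$ with coefficients in $E$.

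\begin{lemma}\label{lem:reindex}
Let $\phi\colon A\to B$ be a *-homomorphism. Suppose that $D=D(\phi)$ is a system with $\gamma_g[x]=[s_g\beta_g(x)s_g^*]$, where $\beta_g\in\Aut(B)$ and $s_g\in\M(B)^\infty$ satisfy $s_g\beta_g(\phi(a))=\phi(\alpha_g(a))s_g$ for $a\in A$. Then relations over $D$ that can be solved in an admissible extension of $D$ can be solved in $D$.

In particular, relations over any system $E$ that can be solved in an admissible extension of $E$ can be solved in $\F(E)$.
\end{lemma}
\begin{proof}
Every system $\F(E)$ is of the stated form, with $s_g=1$. By induction, it is therefore enough to pass from a solution in $\F(D)$ to one in $D$. The *-homomorphism $m\colon A\otimes D\to B^\infty$ given by $m(a\otimes[x])=\phi(a)x$ satisfies
$$m((\alpha_g\otimes\gamma_g)(y))=s_g\beta_g(m(y))s_g^*\quad\text{for } y\in A\otimes D.$$
Represent the solution by contractions $y_{i,n}\in A\otimes D$, and put $x_{i,n}=m(y_{i,n})$. Let $\widehat p_j$ be obtained from $p_j$ by lifting the coefficients and replacing $\gamma_g$ with $s_g\beta_g(\cdot)s_g^*$. Then $\phi(a)\widehat p_j((x_{i,n})_i)=m\big((a\otimes1)p_j((y_{i,n})_i)\big)$. For all $a\in A$ we thus have
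$$\lim_n\|[x_{i,n},\phi(a)]\|=0\quad\text{and}\quad\limsup_n\|\phi(a)\widehat p_j((x_{i,n})_i)\|\le t_j\|a\|.$$
The diagonal argument in $B^\infty$ now gives a solution in $D$.
\end{proof}

The \emph{cylinder} of two morphisms $\pi_0,\pi_1\colon L\to M$ is the system
$$P(\pi_0,\pi_1)=\{(x_0,f,x_1)\in L\oplus IM\oplus L\colon f(0)=\pi_0(x_0),\ f(1)=\pi_1(x_1)\}.$$
For $f\in\F(IM)$, we write $f(0),f(1)\in\F(M)$ for its images under the two evaluations.

\begin{lemma}\label{lem:cylinder}
Let $P=P(\pi_0,\pi_1)$.
\begin{itemize}
\item[(i)] The coordinate maps identify $\F(P)$ with the system of triples $(x_0,f,x_1)$ in $\F(L)\oplus\F(IM)\oplus\F(L)$ such that $f(i)=\pi_i(x_i)$ for $i=0,1$.
\item[(ii)] The morphism $P\to P(\eta\circ\pi_0,\eta\circ\pi_1)$ induced by $\eta\colon M\to\F(M)$ is admissible.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The algebra $P$ is an extension of $L\oplus L$ by $C_0((0,1),M)$. Since the maximal tensor product is exact, $A\otimes P$ is the cylinder of the maps $\id_A\otimes\pi_i$. Injectivity follows. Given a triple, choose representing sequences $x_{i,n}\in A\otimes L$ and $f_n\in I(A\otimes M)$, and add to $f_n$ the function
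$$t\mapsto(1-t)\big(\pi_0(x_{0,n})-f_n(0)\big)+t\big(\pi_1(x_{1,n})-f_n(1)\big).$$
This does not change the class $f$, and it produces a sequence in $A\otimes P$.

(ii) By (i), the maps $L\to\F(L)$ and $I\F(M)\to\F(IM)$ define a morphism from $P(\eta\circ\pi_0,\eta\circ\pi_1)$ to $\F(P)$. Its composite with the given morphism is $\eta\colon P\to\F(P)$.
\end{proof}

\subsection{The homotopy Rokhlin property}

A \emph{tower} in a $G$-algebra $(C,\gamma)$ is a finitely supported family $r=(r_k)_{k\in G}$ of mutually orthogonal positive contractions. We view it as an element of the Hilbert bimodule $\ell^2(G,C)$, where
$$\langle r,s\rangle=\sum_kr_k^*s_k,\qquad\|r\|=\|\langle r,r\rangle\|^{1/2},\qquad(g\cdot r)_k=\gamma_g(r_{g^{-1}k}).$$

For unitaries $u,v\in\F(E)$, we write $u\simeq v$ if there is a unitary $H\in\F(IE)$ with $H(0)=u$ and $H(1)=v$. We write $u\simeq_Gv$ if $H$ can be chosen invariant. These are equivalence relations on the unitaries and the invariant unitaries respectively, and they respect products. A norm continuous path in $\U(\F(E))$ gives such a homotopy. In general, however, the sequence of paths representing $H$ need not be equicontinuous.

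Let $C_G$ be the universal unital C*-algebra generated by unitaries $w_k$ for $k\in G$, with the action $\gamma_g(w_k)=w_{gk}$. Define $C_G^{(2)}$ in the same way, with two families $w$ and $w'$ of generators. Let $\zeta$ be the canonical generator of $C(\T)$, on which $G$ acts trivially. Given $\Lambda\in\F(C_G)$ and a family $x=(x_k)_{k\in G}$ of unitaries in a unital C*-algebra $E$, let $\Lambda(x)\in\F(E)$ be the image of $\Lambda$ under $w_k\mapsto x_k$. Families are multiplied pointwise, and a single unitary is regarded as a constant family.

\begin{definition}\label{df:hrp}
An action $\alpha$ of $G$ on a separable C*-algebra $A$ has the \emph{homotopy Rokhlin property} if the following hold.
\begin{itemize}
\item[(R1)] There are towers $r_{0,n}$ and $r_{1,n}$ in $A$, for $n\in\N$, such that for all $a\in A$, $g\in G$ and $i=0,1$,
$$\|ar_{i,n}-r_{i,n}a\|\to0,\qquad\|(g\cdot r_{i,n}-r_{i,n})a\|\to0,$$
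$$\big(\langle r_{0,n},r_{0,n}\rangle+\langle r_{1,n},r_{1,n}\rangle\big)a\to a.$$
\item[(R2)] There is an invariant unitary $\Lambda\in\F_A(C_G)$ such that
$$\Lambda(\zeta)\simeq_G\zeta\ \text{ in }\F_A(C(\T)),\qquad\Lambda(ww')\simeq_G\Lambda(w)\Lambda(w')\ \text{ in }\F_A(C_G^{(2)}).$$
\end{itemize}
It has the \emph{strong homotopy Rokhlin property} if there is a morphism $A_0\to F(A)$ from a separable unital $G$-algebra $A_0$ with the homotopy Rokhlin property.
\end{definition}

By functoriality, (R2) gives
\begin{equation}\label{eq:mean}
\Lambda(u)\simeq u\quad\text{and}\quad\Lambda(xy)\simeq\Lambda(x)\Lambda(y)\quad\text{in }\F(E)
\end{equation}
for all unitaries $u$ and families of unitaries $x,y$ in any unital C*-algebra $E$. If $(E,\gamma)$ is a unital $G$-algebra, we define the \emph{transfer} of $u\in\U(E)$ by $T(u)=\Lambda((\gamma_k(u))_k)$. The map $w_k\mapsto\gamma_k(u)$ is equivariant. Hence $T(u)$ is invariant, and
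\begin{equation}\label{eq:transfer}
T(uv)\simeq_GT(u)T(v),\qquad T(u)\simeq_Gu\ \text{ if $u$ is invariant}.
\end{equation}

We say that a unital $G$-algebra \emph{has two towers} if it contains towers $r_{i,n}$ with $\|g\cdot r_{i,n}-r_{i,n}\|\to0$ for all $g$ and $\langle r_{0,n},r_{0,n}\rangle+\langle r_{1,n},r_{1,n}\rangle\to1$. If $F(A)$ has two towers, then (R1) holds. Indeed, a tower in $F(A)$ lifts to a sequence of towers in $A$ with the same support, and one takes terms far enough out.

\begin{proposition}\label{prop:permanence}
\begin{itemize}
\item[(i)] A Rokhlin action of a finite group on a separable C*-algebra has both properties of Definition \ref{df:hrp}.
\item[(ii)] Each of (R1), (R2) and the strong homotopy Rokhlin property is invariant under cocycle conjugacy, and passes from $\alpha$ to $\alpha\otimes\alpha'$ for any separable $G$-algebra $(A',\alpha')$.
\end{itemize}
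\end{proposition}
\begin{proof}
(i) The Rokhlin property provides projections $p_k\in F(A)$ with sum $1$ and $\gamma_g(p_k)=p_{gk}$. They form one tower, and the other may be zero. The unitary $\Lambda=\sum_kp_kw_k$ satisfies (R2) with equalities. For the strong property, take $A_0=C(G)$.

(ii) Conjugation by a unitary in $\M(A)$ acts trivially on $\F_A(E)$. Similarly, $\|(ur_{i,n}u^*-r_{i,n})a\|\to0$ for $u\in\U(\M(A))$ and $a\in A$. This gives the invariance. For tensor products use \eqref{eq:natural}, and tensor the towers with an approximate unit of $A'$.
\end{proof}

\section{Classification of actions and morphisms}

\subsection{Vanishing of cohomology}

For a system $E$, the algebra $L=\ell^\infty(G,E)$ is a system with $\gamma_g(x)(k)=\gamma_g(x(g^{-1}k))$. It contains $E$ as the constant functions. Cohomological equations over $E$ can be solved in $L$, as in Shapiro's lemma. We will use (R1) to reduce to a cylinder with two copies of $L$ at its ends, and (R2) to join the two solutions.

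\begin{lemma}\label{lem:towers}
Suppose that $\alpha$ satisfies (R1), and let $E$ be a system. There are a system $M$ and morphisms $\pi_0,\pi_1\colon L\to M$, which agree on $E$, such that the diagonal morphism $E\to P(\pi_0,\pi_1)$ is admissible. The system $M$ is a quotient of a subsystem of $\F(E)$ containing $\eta(E)$.
\end{lemma}
\begin{proof}
For $x\in L$, consider the bounded sequence
$$\langle r_{i,n},xr_{i,n}\rangle=\sum_k(r_{i,n})_k^2\otimes x(k)\in A\otimes E.$$
By (R1) and the Cauchy--Schwarz inequality, it defines an element $\rho_i(x)\in\F(E)$, and $\gamma_g\circ\rho_i=\rho_i\circ\gamma_g$. Put $h_i=\rho_i(1)$. Orthogonality gives
$$\rho_i(x)\rho_i(y)=h_i\rho_i(xy)=\rho_i(xy)h_i.$$
Also $h_0+h_1=1$, and $\rho_i(x)=h_i\eta(x)$ for $x\in E$. Hence the subsystem $N$ generated by $\rho_0(L)$ and $\rho_1(L)$ contains $\eta(E)$, and $h_1$ is an invariant central element of $N$. In this way $N$ is a $C([0,1])$-algebra.

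Let $N_0$, $M$ and $N_1$ be the quotients of $N$ corresponding to $[0,\frac13]$, $[\frac13,\frac23]$ and $[\frac23,1]$. Then $N$ is their pullback over the fibers at $\frac13$ and $\frac23$. Since $h_i$ is invertible in $N_i$ and in $M$, the formula $x\mapsto h_i^{-1}\rho_i(x)$ defines morphisms $L\to N_i$ and $\pi_i\colon L\to M$. There is also a morphism $IM\to M$ given by $f\otimes x\mapsto f(3h_1-1)x$. Together these define a morphism $P(\pi_0,\pi_1)\to N\subseteq\F(E)$, whose restriction to $E$ is $\eta$.
\end{proof}

Recall that a \emph{cocycle action} consists of automorphisms $\gamma_g$ and unitaries $\omega(g,k)$ such that
$$\gamma_g\circ\gamma_k=\Ad(\omega(g,k))\circ\gamma_{gk},\qquad\omega(g,k)\omega(gk,l)=\gamma_g(\omega(k,l))\omega(g,kl).$$
If $E$ carries an action, or a cocycle action, then so do $L$, $M$, the cylinder, and their images under $\F$.

\begin{theorem}\label{thm:vanishing}
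Suppose that $\alpha$ has the homotopy Rokhlin property, and let $E$ be a unital C*-algebra.
\begin{itemize}
\item[(i)] Let $\gamma$ be an action on $E$, and let $c_g\in\U(E)$ satisfy $c_{gk}=c_g\gamma_g(c_k)$. Then there is $z\in\U(\F(E))$ with $c_g\gamma_g(z)=z$ for all $g\in G$.
\item[(ii)] Let $(\gamma,\omega)$ be a cocycle action on $E$. Then there are $x_g\in\U(\F(E))$ with $x_g\gamma_g(x_k)\omega(g,k)=x_{gk}$ for all $g,k\in G$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\pi_0,\pi_1\colon L\to M$ from Lemma \ref{lem:towers}. By Lemma \ref{lem:reindex}, it suffices to find a solution in $\F(P(\pi_0,\pi_1))$. By Lemma \ref{lem:cylinder} (i), this amounts to two solutions in $\F(L)$, together with a solution in $\F(IM)$ joining their images under $\pi_0$ and $\pi_1$.

(i) The element $y\in L$ given by $y(k)=c_k$ is a solution. A solution multiplied on the right by an invariant unitary is a solution, so
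$$z_0=yT(y)^*\quad\text{and}\quad z_1=yT(y^*)$$
are solutions in $\F(L)$. Write $y_i=\pi_i(y)$. Both $y_0$ and $y_1$ are solutions in $M$, so $y_1^*y_0$ is invariant. By \eqref{eq:transfer},
$$y_1^*y_0\simeq_GT(y_1^*y_0)\simeq_GT(y_1^*)T(y_0).$$
It follows that
$$\pi_1(z_1)^*\pi_0(z_0)=T(y_1^*)^*\,y_1^*y_0\,T(y_0)^*\simeq_G1.$$
Let $H$ be an invariant homotopy from this unitary to $1$. Then $\pi_1(z_1)H$ is a solution in $\F(IM)$ that joins $\pi_0(z_0)$ to $\pi_1(z_1)$.

(ii) Unitaries act on solutions by $(a\cdot x)_g=ax_g\gamma_g(a)^*$. The elements $y_g\in L$ given by $y_g(l)=\omega(g,g^{-1}l)^*$ form a solution $y$. Indeed, the required equation, evaluated at $gkl$, reads
$$\omega(g,kl)^*\gamma_g(\omega(k,l))^*\omega(g,k)=\omega(gk,l)^*.$$
Write $y^i=\pi_i(y)$. Then $\theta_g=\Ad(y^0_g)\circ\gamma_g$ is an action on $M$, and $y_g^1y_g^{0*}$ is a $\theta$-cocycle. By (i), there is $z\in\U(\F(M))$ such that
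\begin{equation}\label{eq:z}
z=y^1_gy^{0*}_g\theta_g(z)\quad\text{for all }g\in G.
\end{equation}
This says that $y^1=z\cdot y^0$. By Lemma \ref{lem:cylinder} (ii), we may replace $M$ with $\F(M)$ and $\pi_i$ with $\eta\circ\pi_i$. So we assume that $z\in M$.

Let $T$ be the transfer for $\theta$. Applying $\Lambda$ to both sides of \eqref{eq:z}, viewed as families indexed by $g$, we get from \eqref{eq:mean} that
$$z\simeq\Lambda(y^1)\Lambda(y^{0*})T(z)\quad\text{in }\F(M).$$
Consider the unitaries $a_0=\Lambda(y^*)$ and $a_1=\Lambda(y)$ in $\F(L)$. We have shown that
$$v=\pi_1(a_1)^*\,zT(z)^*\,\pi_0(a_0)^*\simeq1.$$
Since $T(z)$ is $\theta$-invariant, $T(z)^*\cdot y^0=y^0$. Therefore the solutions $x^0=a_0\cdot y$ and $x^1=a_1^*\cdot y$ in $\F(L)$ satisfy $v\cdot\pi_0(x^0)=\pi_1(x^1)$. If $H$ is a homotopy from $1$ to $v$, then $H\cdot\pi_0(x^0)$ is a solution in $\F(IM)$ that joins $\pi_0(x^0)$ to $\pi_1(x^1)$.
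\end{proof}

\subsection{Equivariant and graded *-homomorphisms}

In this subsection, $(A,\alpha)$ and $(B,\beta)$ are separable $G$-algebras. The canonical unitaries of a crossed product are denoted by $\lambda_g$.

\begin{definition}
A \emph{graded *-homomorphism} from $(A,\alpha)$ to $(B,\beta)$ is a *-homomorphism $\Phi\colon A\rtimes_\alpha G\to B\rtimes_\beta G$ such that $\Phi(A\lambda_g)\subseteq B\lambda_g$ for all $g\in G$. Its restriction $A\to B$ is denoted by $\Phi_e$. We write $\Phi\sim_G\Psi$ if $\Phi$ and $\Psi$ are approximately unitarily equivalent by unitaries in $\widetilde B$.
\end{definition}

This is a version of the cocycle morphisms of \cite{Szabo} and the $G$-coherent morphisms of \cite{GPS}. Every equivariant *-homomorphism induces a graded one. For finite $G$ and equivariant maps $\phi,\psi\colon A\to B$, we write $\phi\sim_{G\text{-}\mathrm{au}}\psi$, as in \cite{GS}, if they are approximately unitarily equivalent by unitaries in $\widetilde{B^\beta}$. We consider two situations.
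\begin{itemize}
\item[(A)] $\alpha$ has the homotopy Rokhlin property, and $A$ is unital or $B\subseteq\overline{\mathrm{GL}(\widetilde B)}$.
\item[(B)] $G$ is finite and $\beta$ has the strong homotopy Rokhlin property.
\end{itemize}
The inclusion in (A) holds whenever $B$ is stable \cite[Lemma 4.3.2]{BRTTW}.

Fix a *-homomorphism $\phi\colon A\to B$. In the algebraic crossed product of $\M(B)^\infty$, consider the elements $y\in\M(B)^\infty\lambda_g$ such that $y\phi(a)=\phi(\alpha_g(a))y$ for all $a\in A$. As $g$ varies they span a graded *-algebra. Let $\bigoplus_gD_g$ be its quotient by the graded ideal of elements that annihilate $\phi(A)$, so that $D_e=D(\phi)$. A \emph{covariant family} for $\phi$ is a family of unitaries $y_g\in D_g$. If it is a representation of $G$, then
$$\Phi_y\colon A\rtimes_\alpha G\to(B\rtimes_\beta G)^\infty,\qquad\Phi_y(a\lambda_g)=\phi(a)y_g,$$
is a well defined *-homomorphism.

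\begin{lemma}\label{lem:A}
Assume (A).
\begin{itemize}
\item[(i)] If $\beta_g\circ\phi\au\phi\circ\alpha_g$ for all $g\in G$, then some covariant family for $\phi$ is a representation.
\item[(ii)] If $y$ and $y'$ are two such representations, then $\Phi_{y'}=\Ad(v)\circ\Phi_y$ for a unitary $v\in\widetilde B^\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
For any covariant family $y$, the automorphisms $\gamma_g=\Ad(y_g)$ make $D(\phi)$ a system to which Lemma \ref{lem:reindex} applies. So the equations of Theorem \ref{thm:vanishing}, with $E=D(\phi)$, can be solved in $D(\phi)$ itself.

(i) Choose unitaries $u_g\in\widetilde B^\infty$ with $\Ad(u_g)\circ\beta_g\circ\phi=\phi\circ\alpha_g$. Then $y_g=[u_g\lambda_g]$ is a covariant family, and $\omega(g,k)=y_gy_ky_{gk}^*$ makes $\gamma$ a cocycle action. With $x_g\in D(\phi)$ as in Theorem \ref{thm:vanishing} (ii), the family $x_gy_g$ is a representation.

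(ii) Theorem \ref{thm:vanishing} (i), for the cocycle $y_g'y_g^*$, gives $z\in\U(D(\phi))$ with $y'_g=zy_gz^*$. It remains to represent $z$ by a unitary in $\widetilde B^\infty$. Let $x\in B^\infty$ represent $z$. If $A$ is unital, take $v=x\phi(1)+1-\phi(1)$. If $B\subseteq\overline{\mathrm{GL}(\widetilde B)}$, then $x=v|x|$ for a unitary $v\in\widetilde B^\infty$. As $|x|$ acts as a unit on $\phi(A)$, we have $v\phi(a)=x\phi(a)$ and hence $v\phi(a)v^*=x\phi(a)x^*=\phi(a)$ for all $a\in A$. Thus $v$ represents $z$.
\end{proof}

\begin{lemma}\label{lem:B}
Assume (B).
\begin{itemize}
\item[(i)] If $\beta_g\circ\phi\au\phi\circ\alpha_g$ for all $g\in G$, then there is a unitary $v\in1+B^\infty$ such that $\Ad(v)\circ\phi\colon A\to B^\infty$ is equivariant.
\item[(ii)] Any two equivariant maps of this form are conjugate by a unitary in $(\widetilde{B^\beta})^\infty$.
\end{itemize}
\end{lemma}
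\begin{proof}
Let $u_g\in1+B^\infty$ be unitaries, let $\gamma_g=\Ad(u_g)\circ\beta_g$, and let $S\subseteq B$ be a C*-subalgebra with $\gamma_g(S)=S$ for all $g$. Put $E=\C1+(B^\infty\cap S')$. We claim that both equations of Theorem \ref{thm:vanishing} have solutions in $1+(B^\infty\cap S')$, provided that the data $c_g$ or $\omega(g,k)$ lie in this set.

Choose a separable $\beta$-invariant C*-algebra $C$ with $B\subseteq C\subseteq B^\infty$, such that $1+C$ contains the data and the $u_g$. Let maps $\sigma_n\colon A_0\to B$ represent the morphism $A_0\to F(B)$ of Definition \ref{df:hrp}. If $\nu\colon\N\to\N$ grows fast enough, then the formula $\kappa(a\otimes(b_n)_n)=(\sigma_{\nu(n)}(a)b_n)_n$, on countable dense sets, defines an equivariant *-homomorphism $\kappa\colon A_0\otimes C\to B^\infty$ with $\kappa(1\otimes b)=b$. It maps $A_0\otimes(C\cap S')$ into $B^\infty\cap S'$, and it intertwines the automorphisms $\gamma_g$.

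Put $E_0=\C1+(C\cap S')$, with scalar part $\chi\colon E_0\to\C$. Theorem \ref{thm:vanishing} gives a solution in $\F_{A_0}(E_0)\subseteq(A_0\otimes E_0)^\infty$. We can arrange that $\chi$ maps it to $1\in F(A_0)$. For the first equation, $\chi(z)$ is invariant and we replace $z$ with $z\chi(z)^*$. For the second, $\chi(x_g)$ is a cocycle in $F(A_0)$. By Theorem \ref{thm:vanishing} (i) and Lemma \ref{lem:reindex}, it equals $a\gamma_g(a)^*$ for a unitary $a\in F(A_0)$, and we replace $x$ with $a^*\cdot x$. The solution is now represented by sequences in $1+A_0\otimes(C\cap S')$. Applying $\kappa$ and the diagonal argument proves the claim.

(i) Choose the $u_g$ so that $\gamma_g\circ\phi=\phi\circ\alpha_g$. Apply the claim with $S=\phi(A)$ and $\omega(g,k)=u_g\beta_g(u_k)u_{gk}^*$. Replacing $u_g$ with $x_gu_g$, we may assume that $u$ is a $\beta$-cocycle. The claim, now with $S=0$ and $\gamma=\beta$, gives $z$ with $u_g\beta_g(z)=z$. Take $v=z^*$.

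(ii) Let $v$ and $v'$ be two such unitaries, and put $u_g=v^*\beta_g(v)$ and $u'_g=v'^*\beta_g(v')$. Apply the claim with $S=\phi(A)$ and $c_g=u'_gu_g^*$. We get a unitary $z$ commuting with $\phi(A)$ such that $u'_g\beta_g(z)u_g^*=z$. Then $v'zv^*$ is $\beta$-invariant, and it conjugates $\Ad(v)\circ\phi$ to $\Ad(v')\circ\phi$. Averaging a representing sequence over $G$ shows that it lies in $(\widetilde{B^\beta})^\infty$.
\end{proof}

\begin{proposition}\label{prop:uniqueness}
\begin{itemize}
\item[(i)] Assume (A). If $\Phi$ and $\Psi$ are graded *-homomorphisms from $(A,\alpha)$ to $(B,\beta)$ with $\Phi_e\au\Psi_e$, then $\Phi\sim_G\Psi$.
\item[(ii)] Assume (B). If $\phi,\psi\colon A\to B$ are equivariant and $\phi\au\psi$, then $\phi\sim_{G\text{-}\mathrm{au}}\psi$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Put $\phi=\Phi_e$, and choose a unitary $v\in\widetilde B^\infty$ with $\Ad(v)\circ\Psi_e=\phi$. For an approximate unit $(a_n)_n$ of $A$, the classes
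$$y_g=[(\Phi(a_n\lambda_g))_n]\quad\text{and}\quad y'_g=[v(\Psi(a_n\lambda_g))_nv^*]$$
form covariant families for $\phi$. They are representations, with $\Phi_y=\Phi$ and $\Phi_{y'}=\Ad(v)\circ\Psi$. Now use Lemma \ref{lem:A} (ii).

(ii) We have $\psi=\Ad(v)\circ\phi$ for a unitary $v\in1+B^\infty$, so Lemma \ref{lem:B} (ii) applies.
\end{proof}

The next lemma is intertwining by reparametrization, as in \cite[Section 4]{Gabe}. We give the proof in order to keep track of the unitaries.

\begin{lemma}\label{lem:limit}
Let $X$ and $Y$ be C*-algebras with $X$ separable, and let $\mathcal U$ be a subgroup of $\U(\widetilde Y)$. Let maps $\Phi_n\colon X\to Y$ represent a *-homomorphism $X\to Y^\infty$. Suppose that for every $\nu\colon\N\to\N$ with $\nu(n)\ge n$ there are $u_n\in\mathcal U$ such that $u_n\Phi_{\nu(n)}(x)u_n^*-\Phi_n(x)\to0$ for all $x\in X$. Then there are $n_1<n_2<\cdots$ and $v_j\in\mathcal U$ such that $\Ad(v_j)\circ\Phi_{n_j}$ converges pointwise to a *-homomorphism.
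\end{lemma}
\begin{proof}
Let $F_j$ be increasing finite subsets of $X$ with dense union. Fix $j$. For all large $n$ and all $m\ge n$, there is $u\in\mathcal U$ with $\|u\Phi_m(x)u^*-\Phi_n(x)\|<2^{-j}$ for $x\in F_j$; otherwise the offending pairs $(n,m)$ would define a function $\nu$ violating the hypothesis. Choose such an $n=n_j$, increasing in $j$, and let $u_j$ be the unitary for $m=n_{j+1}$. With $v_j=u_1\cdots u_{j-1}$, the sequence $v_j\Phi_{n_j}(x)v_j^*$ is Cauchy for $x\in\bigcup_jF_j$. It is then Cauchy for every $x$, because $\limsup_n\|\Phi_n(x)-\Phi_n(x')\|\le\|x-x'\|$. The limit is a *-homomorphism.
\end{proof}

\begin{proposition}\label{prop:existence}
Let $\phi\colon A\to B$ be a *-homomorphism with $\beta_g\circ\phi\au\phi\circ\alpha_g$ for all $g\in G$.
\begin{itemize}
\item[(i)] Under (A), there is a graded *-homomorphism $\Phi$ with $\Phi_e\au\phi$.
\item[(ii)] Under (B), there is an equivariant *-homomorphism $\psi$ with $\psi\au\phi$.
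\end{itemize}
\end{proposition}
\begin{proof}
(i) Take $y$ from Lemma \ref{lem:A} (i). Reindexing sequences by $\nu$ fixes $\phi(A)$ and commutes with $\beta$, so it turns $y$ into another representation of the same kind. By Lemma \ref{lem:A} (ii), we can apply Lemma \ref{lem:limit} to $\Phi_y$ and $\mathcal U=\U(\widetilde B)$. The limit $\Phi$ is graded because each $B\lambda_g$ is closed, and $\Phi_e=\lim_j\Ad(v_j)\circ\phi$.

(ii) In the same way, Lemma \ref{lem:B} lets us apply Lemma \ref{lem:limit} to $\Ad(v)\circ\phi$ and $\mathcal U=\U(\widetilde{B^\beta})$. The limit is equivariant because the $v_j$ are invariant.
\end{proof}

\subsection{Abstract classification of actions}

By Proposition \ref{prop:permanence}, part (ii) of the following theorem contains the classification of Rokhlin actions in \cite[Theorem 3.4]{GS}.

\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be actions of a countable group $G$ on a separable C*-algebra $A$, such that $\alpha_g\au\beta_g$ for all $g\in G$.
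\begin{itemize}
\item[(i)] Suppose that both actions have the homotopy Rokhlin property. If $A$ is unital or $A\subseteq\overline{\mathrm{GL}(\widetilde A)}$, then there are an approximately inner automorphism $\psi$ of $A$ and a $\beta$-cocycle $u$ in $\M(A)$ such that
$$\psi\circ\alpha_g\circ\psi^{-1}=\Ad(u_g)\circ\beta_g\quad\text{for all }g\in G.$$
For arbitrary $A$, the same holds for $\alpha\otimes\id_\K$ and $\beta\otimes\id_\K$.
\item[(ii)] Suppose that $G$ is finite and that both actions have the strong homotopy Rokhlin property. Then $\alpha$ and $\beta$ are conjugate by an approximately inner automorphism of $A$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By Proposition \ref{prop:existence}, there are graded *-homomorphisms $\Phi$ from $(A,\alpha)$ to $(A,\beta)$ and $\Psi$ in the opposite direction, with $\Phi_e\au\id_A\au\Psi_e$. By Proposition \ref{prop:uniqueness}, $\Psi\circ\Phi\sim_G\id$ and $\Phi\circ\Psi\sim_G\id$. Both maps send $\U(\widetilde A)$ into $\U(\widetilde A)$, so Elliott's intertwining argument \cite[Corollary 2.3.4]{Rordam} can be carried out with unitaries from this group. It gives $v_n,v'_n\in\U(\widetilde A)$ such that $\Ad(v_n)\circ\Phi$ and $\Ad(v'_n)\circ\Psi$ converge pointwise to mutually inverse isomorphisms $\Theta$ and $\Theta^{-1}$. Both are graded, so $\psi=\Theta_e$ is an approximately inner automorphism. Extend $\Theta$ to multipliers and put $u_g=\Theta(\lambda_g)\lambda_g^*$. Since $\Theta$ and $\Theta^{-1}$ are graded, $u_g$ is a unitary multiplier of $A$. The cocycle identity and the displayed formula follow from the multiplicativity of $\Theta$.

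The last assertion follows by applying this to $A\otimes\K$. The hypotheses pass to the stabilization by Proposition \ref{prop:permanence}, and by replacing an implementing unitary $1+x$ with $1+x\otimes p$ for a large projection $p\in\K$.

(ii) Argue in the same way with part (ii) of the two propositions. The unitaries now come from $\widetilde{A^\alpha}$ and $\widetilde{A^\beta}$, so the limit is an equivariant automorphism.
\end{proof}

\section{Model actions}

\subsection{Finite groups}

In the following example, Rokhlin projections exist only in $2\times2$ and $3\times3$ matrices, and we use their formal differences. Passing from two coprime matrix sizes to $\JS$ is in the spirit of Winter's localization technique \cite{Winter}.

\begin{theorem}\label{thm:finite}
Every nontrivial finite group has an action on a separable, unital, nuclear, $\JS$-stable C*-algebra which has both properties of Definition \ref{df:hrp}, but not the Rokhlin property.
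\end{theorem}
\begin{proof}
For $m=2,3$, let $X_m$ be the compact space of families $(q_k)_{k\in G}$ of projections in $\M_m\otimes\M_2$ with sum $1$. The coordinate functions are projections $p^{(m)}_k\in\M_m(C(X_m,\M_2))$. Let $R_m\subseteq C(X_m,\M_2)$ be the unital C*-algebra generated by their matrix entries. Permuting the coordinates gives an action on $R_m$ with $\gamma_g(p^{(m)}_k)=p^{(m)}_{gk}$. Put $R=R_2\otimes R_3$, let $G$ act trivially on $\JS$, and let $\alpha$ be the product action on
$$A=\bigotimes_{n\in\N}(R\otimes\JS).$$
Moving to distant tensor factors gives morphisms $R\otimes\JS\to F(A)$ and $A\to F(A)$. By the second of these, the strong property will follow from (R1) and (R2).

The algebra $\JS$ contains a unital copy of
$$\{f\in I(\M_2\otimes\M_3)\colon f(0)\in\M_2\otimes1,\ f(1)\in1\otimes\M_3\}.$$
So $((1-t)^{1/2}p_k^{(2)})_k$ and $(t^{1/2}p_k^{(3)})_k$ are invariant towers in $R\otimes\JS$, and the sum of all their squares is $1$. This proves (R1).

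The unitaries $\Lambda_m=\sum_kp_k^{(m)}\otimes w_k$ in $\M_m((R\otimes C_G)^G)$ satisfy $\Lambda_m(\zeta)=\zeta1_m$ and $\Lambda_m(ww')=\Lambda_m(w)\Lambda_m(w')$. By Theorem \ref{thm:Jiang}, there is a unitary $\Lambda$ in $(R\otimes C_G)^G\otimes\JS$ with $[\Lambda]=[\Lambda_3]-[\Lambda_2]$. Then
$$[\Lambda(\zeta)]=[\zeta]\quad\text{and}\quad[\Lambda(ww')]=[\Lambda(w)\Lambda(w')]$$
in $\mathrm K_1((R\otimes E)^G\otimes\JS)$, for $E=C(\T)$ and $E=C_G^{(2)}$ respectively. By Theorem \ref{thm:Jiang} again, these equalities are realized by paths of invariant unitaries. Their images under $R\otimes\JS\otimes E\to\F_A(E)$ give (R2).

It remains to rule out the Rokhlin property. If $q=(q_k)_k$ is a partition of unity into projections of $\M_m$, then evaluation at $(q_k\otimes1)_k\in X_m$ is a character $\chi_q$ of $R_m$. Write $\chi_g$ for the character with $q_g=1$. Fix $g\ne e$. For $0\le j\le m$, let $\chi^j$ be a character for which $q_e$ has rank $m-j$ and $q_g$ has rank $j$. Points of $X_m$ with the same ranks are joined by a path. Hence $\chi^{j-1}\oplus\chi^{j+1}$ is homotopic to $\chi^j\oplus\chi^j$. For a projection $p\in R_m\otimes\JS$, the trace of $(\chi^j\otimes\id)(p)$ is therefore an affine function of $j$. It takes values in $\{0,1\}$, and $m\ge2$, so it is constant. Thus $(\chi_g\otimes\id)(p)=(\chi_e\otimes\id)(p)$.

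Let $\chi_g^\infty\colon A\to\bigotimes_n\JS\cong\JS$ be given by $\chi_g$ on every factor $R_2$ and $R_3$, and let $p$ be a projection in a finite subproduct of $A$. Changing one factor at a time, we see that $\chi_g^\infty(p)\in\{0,1\}$ does not depend on $g$. Since $\chi_e^\infty\circ\alpha_g=\chi_{g^{-1}}^\infty$, the element $\chi_e^\infty(\sum_g\alpha_g(p))$ is $0$ or $|G|$. Hence $\|\sum_g\alpha_g(p)-1\|\ge1$. Such projections are dense among the projections of $A$, so $\alpha$ does not have the Rokhlin property.
\end{proof}

\subsection{Amenable groups}

Fix a free ultrafilter $\varpi$ on $\N$. We use two results of Schafhauser \cite[Theorem B and Proposition 4.3]{Schafhauser}.
\begin{itemize}
\item[(S1)] If $G$ is amenable, there is a unital embedding $C^*(G)\to\Q$ that induces the canonical trace.
\item[(S2)] Two unital full *-homomorphisms from a separable, unital, nuclear C*-algebra satisfying the UCT into $\Q_\varpi$ are unitarily equivalent if they agree on $\mathrm K_0$ and on the trace.
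\end{itemize}
A positive contraction in $\Q$ is \emph{Lebesgue} if its spectral distribution is Lebesgue measure on $[0,1]$. A positive element $h$ of a $G$-algebra \emph{supports towers} if there are towers $r_n$ with $\|g\cdot r_n-r_n\|\to0$ for all $g$ and $\langle r_n,r_n\rangle\to h$. This property is preserved by equivariant *-homomorphisms. The idea of splitting the unit into two Lebesgue elements $h$ and $1-h$ is taken from \cite{SWW}.

\begin{lemma}\label{lem:model}
Let $G$ be amenable, and let $u\colon G\to\U(\Q)$ be the representation given by (S1). If $h\in\Q$ is Lebesgue, then $1\otimes h$ supports towers in $(\Q\otimes\Q,\Ad(u\otimes1))$.
\end{lemma}
\begin{proof}
Let $K_n$ be finite symmetric sets containing $e$ and increasing to $G$. Choose nonempty finite sets $T_n$ such that $S_n=K_n^nT_n$ satisfies $|S_n|\le(1+\frac1n)|T_n|$. The function
$$f_n=\frac1n\sum_{j=1}^n1_{K_n^jT_n}$$
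is supported on $S_n$, equals $1$ on $T_n$, and satisfies $|f_n(gk)-f_n(k)|\le\frac1n$ for $g\in K_n$ and $k\in G$. In $Q_n=\mathcal B(\ell^2(S_n))\otimes\Q$, put $b_n=f_n\otimes h$. Let $v_{g,n}\in Q_n$ be the compression of $\lambda_g\otimes1$, where $\lambda$ is the left regular representation.

Let $C$ be the unitization of $C_0((0,1])\otimes C^*(G)$. Since $f_n$ asymptotically commutes with each $\lambda_g$, the formulas
$$f\otimes\lambda_g\mapsto(v_{g,n}f(b_n))_n\quad\text{and}\quad f\otimes\lambda_g\mapsto u_g\otimes f(h)$$
define unital *-homomorphisms from $C$ to $\prod_\varpi Q_n$ and to $(\Q\otimes\Q)_\varpi$. Both induce the trace $f\otimes\lambda_g\mapsto\delta_{g,e}\int_0^1f$. This trace is faithful on $C$, so both maps are full, by strict comparison. The algebra $C$ is nuclear and homotopy equivalent to $\C$. By (S2), we can therefore choose identifications $Q_n\cong\Q\otimes\Q$ for which the two maps coincide. Then
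$$\lim_{n\to\varpi}\|b_n-1\otimes h\|=0\quad\text{and}\quad\lim_{n\to\varpi}\|(u_g\otimes1-v_{g,n})b_n^{1/4}\|=0.$$

Define a tower $r_n$, supported on $S_n$, by
$$(r_n)_k=b_n^{1/4}(e_{kk}\otimes1)b_n^{1/4}=f_n(k)^{1/2}e_{kk}\otimes h^{1/2}.$$
Then $\langle r_n,r_n\rangle=b_n$. The column $(e_{kk}\otimes1)_k$ has norm one. Comparing conjugation by $u_g\otimes1$ with conjugation by $v_{g,n}$, we get
$$\|g\cdot r_n-r_n\|\le2\|(u_g\otimes1-v_{g,n})b_n^{1/4}\|+\sup_k|f_n(k)^{1/2}-f_n(gk)^{1/2}|.$$
The right-hand side tends to $0$ along $\varpi$, so a subsequence of $(r_n)_n$ has the required properties.
\end{proof}

The algebra $\W$ of \cite{Jacelon} is simple and stably projectionless. It has trivial K-theory and a unique trace up to scaling, which is bounded, and $\W\otimes\Q\cong\W$. Put $W=\W\otimes\K$, with trace $\tau$. We use two further facts.
\begin{itemize}
\item[(W1)] Two *-homomorphisms $\W\to W$ that pull $\tau$ back to the same bounded trace are approximately unitarily equivalent (\cite{Razak}; \cite[Theorem 1.0.1 and Proposition 6.2.3]{Robert}).
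\item[(W2)] There is a continuous action $\sigma$ of $\mathbb R$ on $W$ with $\tau\circ\sigma_t=\exp(t)\tau$. This follows from work of Kishimoto--Kumjian, Dean and Robert; see \cite[Section 1]{Nawata-II}.
\end{itemize}
The proof of (i) below is a rotation argument of the kind used in Berg's technique, and the proof of (ii) follows Robert \cite{Robert-II}.

\begin{lemma}\label{lem:W}
\begin{itemize}
\item[(i)] $\zeta\simeq1$ in $\F_\W(C(\T))$.
\item[(ii)] For any C*-algebra $A$, the algebra $B=A\otimes\W$ satisfies $B\subseteq\overline{\mathrm{GL}(\widetilde B)}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\iota\colon\W\to W$ be the corner embedding. Fix a finite set $F\subseteq\W$ and $\varepsilon>0$. By (W1), the path $(\sigma_t\circ\iota)\oplus0$, for $0\le t\le\log2$, ends at a map approximately unitarily equivalent to $\iota\oplus\iota$. The unitary group of the unitization of $\M_2(W)$ is connected. So there are $n\ge2$ and *-homomorphisms $\theta_1,\ldots,\theta_n\colon\W\to\M_2(W)$, each pulling $\tau$ back to a bounded trace, such that
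$$\theta_1=\iota\oplus0,\qquad\theta_n=\iota\oplus\iota,\qquad\|\theta_j(a)-\theta_{j+1}(a)\|<\varepsilon\ \text{ for }a\in F.$$
Put $\Theta=\theta_1\oplus\cdots\oplus\theta_n\colon\W\to\M_{2n}(W)$. We will deform the scalar loop $\zeta1_{2n}$ through loops of scalar unitary matrices that commute with $\Theta(F)$ up to $2\varepsilon$.

Write $d(m_1,\ldots,m_n)=\zeta^{m_1}1_2\oplus\cdots\oplus\zeta^{m_n}1_2$. Loops of unitary matrices are classified up to homotopy by the winding number of the determinant. Using $\U(2)\otimes1_2$ on the blocks $j$ and $j+1$, we can thus change $m_j$ and $m_{j+1}$ in any way that preserves their sum. This joins $d(1,\ldots,1)$ to $d(2n,0,\ldots,0,-n)$. On the three copies of $\iota$ in $\theta_1\oplus\theta_n$, the exponents are now $2n,-n,-n$. A homotopy in $\U(3)$ makes all three zero. We obtain a continuous map $H\colon[0,1]\times\T\to\U(2n)$ such that, for $a\in F$,
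$$H(0,\zeta)=\zeta1,\qquad H(1,\zeta)\Theta(a)=\Theta(a),\qquad\|[H,\Theta(a)]\|\le2\varepsilon.$$

By (W1) and (W2), there is an isomorphism $\kappa\colon\M_{2n}(W)\to W$ with $\|\kappa(\Theta(a))-\iota(a)\|<\varepsilon$ for $a\in F$. Let $F$ increase to a dense set and let $\varepsilon\to0$. The unitaries $\kappa(H)$ in $C([0,1]\times\T,\M(W))$ asymptotically commute with $\iota(\W)$. Their compressions by $1\otimes e_{11}$ therefore define a unitary in $\F_\W(IC(\T))$, and its endpoints are $\zeta$ and $1$.

(ii) Write $\W\cong\W\otimes\Q$. After absorbing a matrix subalgebra of $\Q$ into the first factor, it is enough to approximate $x\otimes1_\Q$ for $x\in A\otimes\W$. Let $b\in\W$ be strictly positive. We may assume that $x\in A\otimes C$, where $C=\overline{f\W f}$ and $f=(b-\varepsilon)_+$. As $\W$ is projectionless, there is a nonzero positive $f'$ orthogonal to $f$. By simplicity, there are $m$ and $y\in\W\otimes\M_m$ with $y^*y=f\otimes e_{11}$ and with $yy^*$ in the hereditary subalgebra generated by $f'\otimes1_m$. Using the polar decomposition of $y$, we extend the inclusion $C\otimes\M_m\subseteq\W\otimes\M_m\subseteq\W\otimes\Q$ to a *-homomorphism on $C\otimes\M_{m+1}$. Factor $x=x_1x_2$ in $A\otimes C$, and let $s\in\M_{m+1}$ be the nilpotent shift with $ss^*=1_m\oplus0$. Then $x\otimes1_\Q$ is the image of $(x_1\otimes s)(x_2\otimes s^*)$. A product of nilpotent elements is a limit of invertible elements of the unitization.
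\end{proof}

For amenable $G$, take $u$ as in Lemma \ref{lem:model} and define the \emph{model action}
$$\delta=\Big(\bigotimes_{n\in\N}\Ad(u\otimes1)\Big)\otimes\id_\W\quad\text{on}\quad\Big(\bigotimes_{n\in\N}(\Q\otimes\Q)\Big)\otimes\W\cong\W.$$
For simple nuclear monotracial algebras, the last assertion of the next theorem follows from Nawata's uniqueness theorem in \cite{Nawata-III}.

\begin{theorem}\label{thm:amenable}
For every countable amenable group $G$, the action $\delta$ has the homotopy Rokhlin property. Let $\alpha$ and $\beta$ be arbitrary actions of $G$ on a separable C*-algebra $A$ such that $\alpha_g\otimes\id_\W\au\beta_g\otimes\id_\W$ for all $g\in G$; this holds if $\alpha_g\au\beta_g$. Then $\alpha\otimes\delta$ and $\beta\otimes\delta$ are cocycle conjugate by an approximately inner automorphism of $A\otimes\W$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:model}, applied to $h$ and to $1-h$, the algebra $\Q\otimes\Q$ has two towers. It maps equivariantly into the central sequence algebra of the infinite tensor product, so (R1) holds. By Lemma \ref{lem:W} (i), the trivial action on $\W$ satisfies (R2) with $\Lambda=1$. By Proposition \ref{prop:permanence}, the actions $\delta$, $\alpha\otimes\delta$ and $\beta\otimes\delta$ have the homotopy Rokhlin property. The conclusion follows from Theorem \ref{thm:main} (i) and Lemma \ref{lem:W} (ii).

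Finally, suppose that unitaries $v_n$ implement $\alpha_g\au\beta_g$, and let $(b_n)_n$ be an approximate unit of $A\otimes\W$. By Lemma \ref{lem:W} (ii), there are unitaries $v'_n$ in the unitization with $\|v_n'b_n-(v_n\otimes1)b_n\|\to0$. They implement $\alpha_g\otimes\id_\W\au\beta_g\otimes\id_\W$.
\end{proof}

\section{Rokhlin and K-theoretical constraints}

We now assume a small part of Proposition \ref{prop:uniqueness}, and determine what it forces.

\begin{definition}
A separable $G$-algebra $(A,\alpha)$ has the \emph{uniqueness property} if the following holds for every separable unital $G$-algebra $E$: whenever two equivariant *-homomorphisms $A\to A\otimes E$ are approximately unitarily equivalent, the induced graded *-homomorphisms are equivalent for $\sim_G$.
\end{definition}

Here both the domain and the codomain are tensor products with $A$. So if a class of actions is closed under tensoring with arbitrary actions, as the class of Rokhlin actions is, and the uniqueness theorem of \cite{GS} holds for maps between its members, then all of its members have the uniqueness property.

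\begin{lemma}\label{lem:necessary}
Suppose that $(A,\alpha)$ has the uniqueness property.
\begin{itemize}
\item[(i)] The conclusion of Theorem \ref{thm:vanishing} (i) holds for separable $E$.
\item[(ii)] There is an invariant unitary $\Lambda\in\F(C_G)$ with $\Lambda(\zeta)=\zeta$.
\item[(iii)] If $u$ is a unitary representation of $G$ in a separable unital C*-algebra $E$, then there is a morphism $(E,\Ad(u))\to\F(E,\id)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Following Connes' matrix trick, give $\M_2(E)$ the action $\Ad(1\oplus c_g)\circ\gamma_g$, and let $\beta$ be the resulting action on $B=A\otimes\M_2(E)$. The maps $\phi_i(a)=a\otimes e_{ii}$ are equivariant. They are approximately unitarily equivalent, by the unitaries $\exp(\frac\pi2a_n\otimes(e_{21}-e_{12}))$ for an approximate unit $(a_n)_n$. So there is a unitary $v\in\widetilde B^\infty$ with
$$v\phi_1(a)=\phi_2(a)\beta_g(v)\quad\text{for all }a\in A\text{ and }g\in G.$$
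Comparing matrix entries gives $v_{11}a=0=av_{22}$ and $av_{21}=v_{21}a=ac_g\gamma_g(v_{21})$. Thus $z=[v_{21}]$ is a unitary in $\F(E)$ with $c_g\gamma_g(z)=z$.

(ii) Let $\Delta\colon C_G\to C(\T)$ send every $w_k$ to $\zeta$. The invariant subalgebra $E=\Delta^{-1}(\C1)$ contains the cocycle $c_g=w_e^*w_g$. Take $z\in\F(E)$ from (i). Then $w_ez\in\F(C_G)$ and $\Delta(z)\in F(A)$ are invariant, and $\Lambda=w_ez\Delta(z)^*$ has the required properties.

(iii) The representation $u$ is a cocycle for the trivial action. With $z$ as in (i), use the map $x\mapsto z^*xz$.
\end{proof}

\begin{theorem}\label{thm:necessary}
If $G$ is amenable and $(A,\alpha)$ has the uniqueness property, then $\alpha\otimes\id_\JS$ has the homotopy Rokhlin property.
\end{theorem}
\begin{proof}
Put $A'=A\otimes\JS$. Since $\JS\cong\bigotimes_n\JS$, placing the $n$-th term of a sequence in the $n$-th factor gives a unital *-homomorphism $\JS^\infty\to F(\JS)$. By \eqref{eq:natural}, we get natural morphisms
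\begin{equation}\label{eq:Z}
\F_A(E)\otimes\JS\to\F_{A'}(E)\quad\text{and}\quad\F_A(\JS^\infty)\to\F_{A'}(F(A')),
\end{equation}
where $G$ acts trivially on $\JS$ and $\JS^\infty$.

We first prove (R2). Take $\Lambda$ from Lemma \ref{lem:necessary} (ii), and note that $\Lambda(1)=1$. Let $E=C_G^{(2)}$, and let $O_t\in\M_2$ be the rotation by the angle $\pi t/2$. The unitaries
$$V_k(t)=(w_k\oplus1)O_t(w'_k\oplus1)O_t^*$$
in $\M_2(IE)$ satisfy $\gamma_g(V_k)=V_{gk}$. Hence $\Lambda(V)$ is a unitary in $\M_2(\F_A(IE)^G)$. Its endpoints are $\Lambda(ww')\oplus1$ and $\Lambda(w)\oplus\Lambda(w')$. By Theorem \ref{thm:Jiang}, its $\mathrm K_1$-class is represented by a unitary $H\in\F_A(IE)^G\otimes\JS$. By the same theorem, $H(0)$ and $H(1)$ are joined to $\Lambda(ww')\otimes1$ and to $\Lambda(w)\Lambda(w')\otimes1$, respectively, by paths of unitaries in $\F_A(E)^G\otimes\JS$. The first map in \eqref{eq:Z} now shows that the image of $\Lambda\otimes1$ in $\F_{A'}(C_G)$ satisfies (R2).

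We turn to (R1). With $u$ as in Lemma \ref{lem:model}, part (iii) of Lemma \ref{lem:necessary} gives a morphism
$$(\Q\otimes\Q,\Ad(u\otimes1))\to\F_A(\Q)\otimes\Q\to\F_A(\Q\otimes\Q)$$
that agrees with $\eta$ on $1\otimes\Q$. The coefficient algebras on the right carry the trivial action. Identifying $\Q\otimes\Q$ with $\Q$, we obtain a Lebesgue element $h\in\Q$ such that $\eta(h)$ supports towers in $\F_A(\Q)$. Multiplying the towers by $t^{1/2}$ shows that $t\otimes\eta(h)$ supports towers in $C_0((0,1])\otimes\F_A(\Q)$. Any *-homomorphism $\psi\colon C_0((0,1])\otimes\Q\to\JS^\infty$ induces an equivariant *-homomorphism from this algebra to $\F_A(\JS^\infty)$. Hence $\psi(t\otimes h)$ supports towers in $\F_A(\JS^\infty)$, for every such $\psi$.

Write $\tau$ for the traces of $\Q$ and $\JS$. By \cite[Proposition 5.1]{RW}, there are completely positive contractive order zero maps $\psi_n\colon\M_{n!}\to\JS$ with $\tau(\psi_n(1))\to1$. Let $E_n\colon\Q\to\M_{n!}$ be the trace preserving conditional expectations. The maps $\psi_n\circ E_n$ define an order zero map $\Q\to\JS^\infty$, and hence a *-homomorphism $\psi$ as above. The element $b=\psi(t\otimes h)$ is represented by $b_n=\psi_n(E_n(h))$, and
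$$\tau(b_n^j)=\tau(\psi_n(1)^j)\,\tau(E_n(h)^j)\to\frac1{j+1}\quad\text{for }j\ge1.$$
So the distributions of $b_n$ and $1-b_n$ both converge to Lebesgue measure. Given $\varepsilon>0$, strict comparison shows that for all large $n$ and all $s\ge0$ we have the Cuntz subequivalences
$$(b_n-s-\varepsilon)_+\precsim(1-b_n-s)_+\quad\text{and}\quad(1-b_n-s-\varepsilon)_+\precsim(b_n-s)_+.$$
In a C*-algebra of stable rank one, these imply that the unitary orbits of the two elements are at distance at most $8\varepsilon$, by the theorem of Ciuperca and Elliott \cite{CE}. Thus $1-b=vbv^*$ for a unitary $v\in\JS^\infty$.

Using $\psi$ and $\Ad(v)\circ\psi$, we see that both $b$ and $1-b$ support towers in $\F_A(\JS^\infty)$. By \eqref{eq:Z}, the algebra $\F_{A'}(F(A'))$ has two towers. For fixed supports and tolerances, the conditions on a pair of towers are relations in the sense of Lemma \ref{lem:reindex}. Therefore $F(A')$ has two towers, and (R1) follows.
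\end{proof}

\begin{corollary}\label{cor:iff}
Let $\alpha$ be an action of a countable amenable group on a separable C*-algebra $A$ which is unital or stable. Suppose that $\alpha$ is $\JS$-stable, that is, cocycle conjugate to $\alpha\otimes\id_\JS$. The following are equivalent.
\begin{itemize}
\item[(i)] $\alpha$ has the homotopy Rokhlin property.
\item[(ii)] For every separable $G$-algebra $(B,\beta)$, assumed stable if $A$ is stable, the assignment $\Phi\mapsto\Phi_e$ induces a bijection from the $\sim_G$-classes of graded *-homomorphisms onto the $\au$-classes of those $\phi\colon A\to B$ with $\beta_g\circ\phi\au\phi\circ\alpha_g$ for all $g\in G$.
\item[(iii)] $(A,\alpha)$ has the uniqueness property.
\end{itemize}
\end{corollary}
\begin{proof}
Assume (i). If $\Phi$ is graded and $\phi=\Phi_e$, then $s_g=(\Phi(a_n\lambda_g)\lambda_g^*)_n\in B^\infty$ satisfies $s_g\beta_g(\phi(a))s_g^*=\phi(\alpha_g(a))$, and $s_g^*s_g$ acts as a unit on $\beta_g(\phi(A))$. If $B$ is stable, the polar decomposition used in Lemma \ref{lem:A} gives $\beta_g\circ\phi\au\phi\circ\alpha_g$. If $A$ is unital, $s_g$ is a partial isometry, and it is a unitary when $\phi$ is unital. For nonunital $\phi$ and nonstable $B$ it need not extend to a unitary; in that case (ii) is understood to refer to those $\Phi$ for which $\Phi_e$ satisfies the stated condition. In all cases, the assignment is injective by Proposition \ref{prop:uniqueness} and surjective by Proposition \ref{prop:existence}. This proves (ii).

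Condition (iii) is a special case of the injectivity in (ii). Finally, (iii) implies (i) by Theorem \ref{thm:necessary} and Proposition \ref{prop:permanence}.
\end{proof}

Our last result shows that the hypotheses on the model action in Theorem \ref{thm:amenable} are forced. No nonamenable group acts on $\W$ with the uniqueness property. Moreover, $\W$ cannot be replaced with $\JS$, $\Q$ or $\mathcal O_\infty$ when $G$ is not locally finite.

\begin{proposition}\label{prop:constraints}
Suppose that $(A,\alpha)$ has the uniqueness property.
\begin{itemize}
\item[(i)] If $A$ has an invariant state, then $G$ is amenable.
\item[(ii)] If an infinite finitely generated subgroup $\Gamma$ of $G$ acts trivially on $\mathrm K_*(A)$, then $\mathrm K_*(A)=0$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $C\subseteq\ell^\infty(G)$ be a separable, unital, translation invariant subalgebra. Let $E\subseteq\mathcal B(\ell^2(G))$ be generated by $C$ and the left regular representation. If $\rho$ is an invariant state on $A$ and $\rho'$ is any state on $E$, then $[(x_n)_n]\mapsto\lim_{n\to\varpi}(\rho\otimes\rho')(x_n)$ is an invariant state on $\F(E,\id)$. By Lemma \ref{lem:necessary} (iii), $C$ has an invariant state. By weak* compactness, so does $\ell^\infty(G)$.

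(ii) Let $\overline\Lambda\in\F(C(\T^G))$ be the image of the unitary of Lemma \ref{lem:necessary} (ii) in the abelianization of $C_G$. Then $a\otimes\zeta^j\mapsto a\overline\Lambda^j$ defines an equivariant *-homomorphism
$$A\otimes C(\T)\to(A\otimes C(\T^G))^\infty.$$
Its composite with restriction to the diagonal $\T\subseteq\T^G$ is the constant embedding. For $x\in\mathrm K_*(A)$, the image of $x\otimes[\zeta]$ determines, up to finitely many terms, a sequence
$$\xi_n\in\mathrm K_*(A\otimes C(\T^G))=\mathrm K_*(A)\otimes\textstyle\bigwedge^*\Z[G].$$
For large $n$, the class $\xi_n$ restricts to $x\otimes[\zeta]$ on the diagonal, and it is fixed by the generators of $\Gamma$. The group $\Gamma$ permutes the standard basis elements of positive degree up to sign, and all of its orbits are infinite. So $\xi_n\in\mathrm K_*(A)\otimes1$. Restricting to the diagonal gives $x\otimes[\zeta]\in\mathrm K_*(A)\otimes1$, and hence $x=0$.
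\end{proof}

\begin{thebibliography}{99}

\bibitem{BSV} S.~Barlak, G.~Szab\'o and C.~Voigt, \emph{The spatial Rokhlin property for actions of compact quantum groups}, J. Funct. Anal. 272 (2017).

\bibitem{BRTTW} B.~Blackadar, L.~Robert, A.~Tikuisis, A.~Toms and W.~Winter, \emph{An algebraic approach to the radius of comparison}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{CGSTW} J.~Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis and S.~White, \emph{Classifying *-homomorphisms I: Unital simple nuclear C*-algebras}, arXiv:2307.06480.

\bibitem{CE} A.~Ciuperca and G.~A.~Elliott, \emph{A remark on invariants for C*-algebras of stable rank one}, Int. Math. Res. Not. (2008).

\bibitem{Eckmann} B.~Eckmann, \emph{R\"aume mit Mittelbildungen}, Comment. Math. Helv. 28 (1954).

\bibitem{Gabe} J.~Gabe, \emph{A new proof of Kirchberg's $\mathcal O_2$-stable classification}, J. Reine Angew. Math. 761 (2020).

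\bibitem{Gabe-Szabo} J.~Gabe and G.~Szab\'o, \emph{The dynamical Kirchberg--Phillips theorem}, Acta Math. 232 (2024).

\bibitem{GHS} E.~Gardella, I.~Hirshberg and L.~Santiago, \emph{Rokhlin dimension: duality, tracial properties, and crossed products}, Ergodic Theory Dynam. Systems 41 (2021).

\bibitem{GS} E.~Gardella and L.~Santiago, \emph{Equivariant *-homomorphisms, Rokhlin constraints and equivariant UHF-absorption}, arXiv:1501.05560; J. Funct. Anal. 270 (2016).

\bibitem{GPS} S.~Gir\'on Pacheco and G.~Szab\'o, \emph{Classification of anomalous actions of finite groups with the Rokhlin property}, arXiv:2608.09517.

\bibitem{HWZ} I.~Hirshberg, W.~Winter and J.~Zacharias, \emph{Rokhlin dimension and C*-dynamics}, Comm. Math. Phys. 335 (2015).

\bibitem{Hua} S.~Hua, \emph{K-stability of $\JS$-stable C*-algebras}, arXiv:2406.11084.

\bibitem{Izumi} M.~Izumi, \emph{Finite group actions on C*-algebras with the Rohlin property, I}, Duke Math. J. 122 (2004).

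\bibitem{Jacelon} B.~Jacelon, \emph{A simple, monotracial, stably projectionless C*-algebra}, J. Lond. Math. Soc. 87 (2013).

\bibitem{Jiang} X.~Jiang, \emph{Nonstable K-theory for $\JS$-stable C*-algebras}, arXiv:math/9707228.

\bibitem{Kirchberg} E.~Kirchberg, \emph{Central sequences in C*-algebras and strongly purely infinite algebras}, Operator Algebras: The Abel Symposium 2004, Springer, 2006.

\bibitem{Nawata-I} N.~Nawata, \emph{Finite group actions on certain stably projectionless C*-algebras with the Rohlin property}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Nawata-II} N.~Nawata, \emph{Trace scaling automorphisms of the stabilized Razak--Jacelon algebra}, arXiv:1704.02414.

\bibitem{Nawata-III} N.~Nawata, \emph{Equivariant Kirchberg--Phillips type absorption for the Razak--Jacelon algebra}, arXiv:2109.13151.

\bibitem{Ocneanu} A.~Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in Math. 1138, Springer, 1985.

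\bibitem{Pagliero-Szabo} M.~Pagliero and G.~Szab\'o, \emph{Classification of equivariantly $\mathcal O_2$-stable amenable actions on nuclear C*-algebras}, arXiv:2309.12472.

\bibitem{Razak} S.~Razak, \emph{On the classification of simple stably projectionless C*-algebras}, Canad. J. Math. 54 (2002).

\bibitem{Robert} L.~Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. 231 (2012).

\bibitem{Robert-II} L.~Robert, \emph{Remarks on $\JS$-stable projectionless C*-algebras}, Glasg. Math. J. 58 (2016).

\bibitem{Rordam} M.~R{\o}rdam, \emph{Classification of nuclear, simple C*-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002.

\bibitem{RW} M.~R{\o}rdam and W.~Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. 642 (2010).

\bibitem{SWW} Y.~Sato, S.~White and W.~Winter, \emph{Nuclear dimension and $\JS$-stability}, Invent. Math. 202 (2015).

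\bibitem{Schafhauser} C.~Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. 192 (2020).

\bibitem{Szabo} G.~Szab\'o, \emph{On a categorical framework for classifying C*-dynamics up to cocycle conjugacy}, J. Funct. Anal. 280 (2021).

\bibitem{Winter} W.~Winter, \emph{Localizing the Elliott conjecture at strongly self-absorbing C*-algebras}, J. Reine Angew. Math. 692 (2014).

\bibitem{strongly-outer} \emph{A classification theorem for amenable, strongly outer actions}, preprint, arXiv:2612.11494.

\end{thebibliography}

\end{document}
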